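\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, mathrsfs}
\usepackage[english]{babel}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\oS}{\overline{S}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{claim}[equation]{Claim}
\newtheorem{ex}[equation]{Example}

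\title[Theta constants of supersingular abelian varieties]{Theta constants of generic supersingular abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in odd characteristic and in every dimension $g$, no irreducible component of the supersingular locus in the moduli space of principally polarized abelian varieties lies in the theta-null divisor. For $g=3$ this is Oort's theorem on hyperelliptic supersingular curves. More precisely, at the generic point of each component, a symmetric theta divisor has no singular torsion point. The main new tool is a procedure that transports a singularity of the theta divisor from a component to a large, explicitly described set of superspecial abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and put $k=\overline{\FF}_p$. Let $\mathscr A_g$ be the moduli space of $g$-dimensional principally polarized abelian varieties over $k$, and let $\mathscr S_g\subset\mathscr A_g$ be its supersingular locus. By work of Li and Oort \cite{LiOort}, all irreducible components of $\mathscr S_g$ have dimension $\lfloor g^2/4\rfloor$, and their number is the class number of a genus of quaternion hermitian lattices.

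Let $(A,\lambda)$ be a geometric point of $\mathscr A_g$. The polarization is induced by a symmetric effective divisor $\Theta\subset A$, unique up to translation by $A[2]$. A point of $A[2]$ is called even or odd according to the parity of the multiplicity of $\Theta$ at this point. One says that $(A,\lambda)$ has a \emph{vanishing theta constant} if an even point lies on $\Theta$. Such a point is necessarily a singular point of $\Theta$. This condition defines the theta-null divisor $\theta_{\rm null}\subset \mathscr A_g$.

We consider the question whether an irreducible component of $\mathscr S_g$ can be contained in $\theta_{\rm null}$. The following results are known on this and on related questions.

\begin{itemize}
\item For $g=2$, the divisor $\theta_{\rm null}$ is the locus of products of elliptic curves. By Katsura and Oort \cite{KatsuraOort}, each component of $\mathscr S_2$ is the image of one of the pencils of Moret-Bailly \cite{MB}. Such a pencil has exactly $5p-5$ decomposable fibers.
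\item For $g=3$, the divisor $\theta_{\rm null}$ is the closure of the hyperelliptic locus. Oort \cite{OortHyp} shows that the supersingular hyperelliptic curves of genus $3$ do not fill a component of $\mathscr S_3$.
\item For all $g$, Li and Oort \cite{LiOort} prove that the generic point of each component has $a$-number $1$, so that it is indecomposable. For $g\geq 2$ its automorphism group is $\{\pm 1\}$. This was conjectured by Oort, and the proof was completed by Viehmann \cite{Viehmann}; see Karemaker and Yu \cite{KaremakerYu} for a second proof.
\item Pieper \cite{Pieper} uses theta groups to compute the theta constants of a given quotient of a superspecial abelian variety.
\end{itemize}

To our knowledge, the question has not been answered for any $g\geq 4$. We answer it for all $g$ and all odd $p$, in the following stronger form.

\begin{thm}\label{thmmain}
Let $p$ be odd and let $g\geq 1$. Let $(A,\lambda)$ be a geometric generic point of an irreducible component of $\mathscr S_g$, and let $\Theta$ be a symmetric theta divisor of $(A,\lambda)$. Then no torsion point of $A$ is a singular point of $\Theta$. In particular, no irreducible component of $\mathscr S_g$ is contained in $\theta_{\rm null}$.
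\end{thm}

The above results on $a$-numbers and automorphisms follow from statements about polarized $p$-divisible groups, and the same $p$-divisible groups occur on all components of $\mathscr S_g$. The vanishing of a theta constant is not a property of the $p$-divisible group. It is not preserved by Hecke correspondences, so the components cannot be compared to each other. Moreover, $\mathscr S_g$ is complete, and one cannot degenerate to the boundary of $\mathscr A_g$.

Our proof starts from the observation that along a component, all abelian varieties are quotients of one superspecial abelian variety $Y$. Their theta divisors pull back to members of one linear system on $Y$, and their torsion points come from $Y(k)$. Thus a singular torsion point imposes conditions also on quotients of $Y$ which are not known to belong to the component. In Section \ref{secred} we express this in terms of Dieudonn\'e lattices.

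In Section \ref{sectheta} we compute the theta functions of the quotients of a superspecial abelian variety whose polarization has kernel $\alpha_p^{2s}$. For $s=1$ these quotients form a projective line with $p^2+1$ distinguished superspecial points. The equations for a singularity have degree less than $p^2$ on this line. Hence a singularity at $p^2$ of these points forces a singularity at the remaining one. In Section \ref{seclattices} we iterate this. We arrive at a superspecial abelian variety such that the singularity persists on a large set of its superspecial neighbors.

In Section \ref{secproof} we deduce that the theta function of this abelian variety vanishes to high order modulo $p$-th powers. This uses the irreducibility of truncated symmetric powers under a finite unitary group, and it contradicts Hacon's theorem \cite{Hacon} on the $F$-singularities of theta divisors. The case of $p=3$ and even $g$ needs one further argument. Finally, in Section \ref{sectwo} we spell out the consequences for points of order two.

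\section{Reformulation}\label{secred}

In this section we reduce Theorem \ref{thmmain} to a statement about the quotients of a single superspecial abelian variety.

For $g=1$ the theta divisor is a reduced point. For $g=2$ the generic points of $\mathscr S_2$ are indecomposable, so their theta divisors are smooth curves. From now on we assume that $g\geq 3$, and we put $r=\lfloor g/2\rfloor$.

Let $W=W(k)$ and let $\sigma$ be its Frobenius automorphism. We use contravariant Dieudonn\'e theory. Let $Y$ be a superspecial abelian variety of dimension $g$ over $k$, with a polarization $\eta$ whose kernel is $Y[F^{g-1}]$. Let $\Lambda$ be the Dieudonn\'e module of $Y$ and let $N=\Lambda[1/p]$. The polarization induces a non-degenerate alternating pairing on $N$ with
\begin{equation}\label{eqadj}
\langle Fu,v\rangle=\langle u,Vv\rangle^{\sigma}.
\end{equation}
For a lattice $P\subset N$ we write $P^\vee=\{v\in N\mid \langle v,P\rangle\subseteq W\}$. Then $\Lambda^\vee=F^{g-1}\Lambda$. A Dieudonn\'e lattice is called \emph{superspecial} if it is stable under $\tau=p^{-1}F^2$.

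We call a Dieudonn\'e lattice $P$ \emph{admissible} if $P^\vee\subseteq P\subseteq \Lambda$. Such a lattice corresponds to an isogeny $Y\rightarrow Y_P$ along which $\eta$ descends to a polarization $\eta_P$. The kernel of $\eta_P$ has Dieudonn\'e module $P/P^\vee$. An inclusion $P'\subseteq P$ corresponds to an isogeny $Y_P\rightarrow Y_{P'}$. All of these isogenies, and their duals, are purely inseparable.

Let $L$ be a symmetric line bundle on $Y$ inducing $\eta$, and let $x\in Y(k)$. Pullback defines a bijection $\Pic^0(Y_P)(k)\rightarrow \Pic^0(Y)(k)$. Thus, up to isomorphism, there is a unique line bundle $L_P$ on $Y_P$ which induces $\eta_P$ and pulls back to $L$. We denote the image of $x$ in $Y_P$ by $x_P$. If $M$ is a self-dual admissible lattice, then $\eta_M$ is principal, and we let $\Theta_M$ be the unique effective divisor of $L_M$.

\begin{defn}\label{defsing}
Let $M$ be a self-dual admissible lattice.
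\begin{enumerate}
\item $M$ is \emph{singular} for $(L,x)$ if $x_M$ is a singular point of $\Theta_M$.
\item $M$ is \emph{rigid} if the lattices $M^{(i)}=M+F^{g-1-i}\Lambda$ have the following properties for $1\leq i\leq g-1$. The quotient $M^{(i)}/M^{(i-1)}$ has length $i$ and is killed by $F$ and $V$, and $F^{i-j}V^jM^{(i)}\subseteq (M^{(i)})^\vee$ for $0\leq j\leq i/2$.
\end{enumerate}
\end{defn}

The conditions in (2) say that the $M^{(i)}$ are the Dieudonn\'e modules of a rigid polarized flag type quotient in the sense of \cite[Section 3]{LiOort}. The moduli spaces of these objects have the following properties, see \cite[Cor.~4.2, Prop.~4.3]{LiOort}.

\begin{thm}[Li--Oort]\label{thmLO}
Let $\mathscr C$ be an irreducible component of $\mathscr S_g$. Then there are $(Y,\eta)$ as above, an irreducible $k$-variety $\mathscr P$,  and an isogeny $Y\times\mathscr P\rightarrow \mathscr X$ of abelian schemes over $\mathscr P$ along which $\eta$ descends to a principal polarization, such that
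\begin{enumerate}
\item the induced morphism $\mathscr P\rightarrow\mathscr A_g$ has dense image in $\mathscr C$, and
\item the fibers over $\mathscr P(k)$ are the isogenies $Y\rightarrow Y_M$ for the rigid lattices $M$.
\end{enumerate}
\end{thm}

We will prove the following statement.

\begin{thm}\label{thmlattice}
For every $(Y,\eta,L,x)$ as above, there is a rigid lattice which is not singular for $(L,x)$.
\end{thm}

Let us check that this implies Theorem \ref{thmmain}. The symmetric line bundles on $\mathscr X$ which are trivialized along the zero section and induce the polarization form a torsor under $\mathscr X[2]$. Since $p$ is odd, pullback identifies it with the corresponding torsor for $Y\times \mathscr P$, which is constant. Thus every symmetric theta divisor of the geometric generic fiber extends to a relative theta divisor on $\mathscr X$. Its closed fibers are the $\Theta_M$ for one fixed $L$.

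Furthermore, every torsion point of the geometric generic fiber is the image of some $x\in Y(k)$. It is a closed condition on $\mathscr P$ that the section defined by $x$ is a singular point of the fiber of the theta divisor. If this held at the generic point, then all rigid lattices would be singular for $(L,x)$.

For the rest of the proof we fix $(Y,\eta,L,x)$ and simply speak of singular lattices.

\section{Theta functions in Moret-Bailly families}\label{sectheta}

We call an admissible lattice $P$ \emph{elementary of rank $s$} if it is superspecial, if $FP\subseteq P^\vee$, and if $P/P^\vee$ has length $2s$. In this section we fix such a $P$ with $s\geq 1$, and study the self-dual lattices between $P^\vee$ and $P$. The corresponding families of abelian varieties go back to Moret-Bailly \cite{MB}. We use Mumford's theory of theta groups \cite[\S 23]{Mumford}.

Let $B=Y_P$ and $H=H^0(B,L_P)$. Then $K=\ker \eta_P$ is isomorphic to $\alpha_p^{2s}$, and $\dim H=p^s$. Let $\fk=\Lie K$, viewed as a space of invariant vector fields on $B$. Every $\xi\in\fk$ satisfies $\xi^p=0$.

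The theta group of $L_P$ is a central extension of $K$ by $\mathbb G_m$ which acts on $L_P$. Its Lie algebra acts on $L_P$ by first order differential operators with symbols in $\fk$, and each $\xi\in\fk$ has a lift which is unique up to adding a scalar. The $p$-th power of a lift is a scalar. Hence there is a unique lift $\nabla_\xi$ with $\nabla_\xi^p=0$. Commutators of lifts are scalars and $p$ is odd, so Jacobson's formula shows that $\xi\mapsto \nabla_\xi$ is linear. We have
\begin{equation}\label{eqweyl}
\nabla_\xi^p=0,\qquad [\nabla_\xi,\nabla_{\xi'}]=\omega(\xi,\xi')
\end{equation}
for an alternating form $\omega$ on $\fk$. This form is non-degenerate, since it is the differential of the isomorphism between $K$ and its Cartier dual defined by the commutator pairing.

Let $M$ be a self-dual lattice with $P^\vee\subset M\subset P$. Let $\fl_M\subset\fk$ be the Lie algebra of the kernel of $B\rightarrow Y_M$, and let $\vartheta_M\in H$ be the pullback of a non-zero section of $L_M$. The descent of $L_P$ to $L_M$ lifts the kernel to a subgroup of the theta group, which fixes $\vartheta_M$. The Lie algebra of this subgroup is abelian and has trivial $p$-operation, so it consists of the $\nabla_\xi$ with $\xi\in\fl_M$. Thus $\fl_M$ is Lagrangian for $\omega$, and
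\begin{equation}\label{eqvac}
\nabla_\xi\vartheta_M=0\quad\text{for all }\xi\in\fl_M.
\end{equation}

The operator $\tau$ defines an $\FF_{p^2}$-structure on $P/P^\vee$, and thus on $\fk$. The lattice $M$ is superspecial if and only if $\fl_M$ is rational for this structure. The subspaces $M/P^\vee$ are precisely the Lagrangians of the rational symplectic form $p\langle\cdot,\cdot\rangle$ on $P/P^\vee$. A symplectic form is determined up to a scalar by its Lagrangians. Hence $\omega$ is a scalar multiple of a rational form, and every Lagrangian of $\omega$ is of the form $\fl_M$.

Let $H^{\rm ev}\subset H$ be the span of all $\nabla_{\xi_1}\dotsm\nabla_{\xi_n}\vartheta_M$ with $\xi_i\in\fk$ and with $n\geq 0$ even.

\begin{lemma}\label{lemspan}
Assume that $M$ is superspecial. Then $H^{\rm ev}$ is contained in the span of the $\vartheta_{M'}$, where $M'$ runs through the superspecial self-dual lattices between $P^\vee$ and $P$.
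\end{lemma}
\begin{proof}
Choose a rational basis $\xi_1,\dotsc,\xi_s$ of $\fl_M$ and a rational Lagrangian complement of $\fl_M$. Let $\zeta_1,\dotsc,\zeta_s$ be the basis of the complement with $\omega(\xi_i,\zeta_j)=\delta_{ij}$. There is a $c\in k^\times$ such that all $c\zeta_j$ are rational.

The algebra defined by the relations \eqref{eqweyl} is the restricted Weyl algebra, a matrix algebra of degree $p^s$. Therefore
$$H\cong k[u_1,\dotsc,u_s]/(u_1^p,\dotsc,u_s^p),$$
where $\nabla_{\xi_i}$ acts as $\partial/\partial u_i$ and $\nabla_{\zeta_i}$ acts as multiplication by $u_i$. In particular, \eqref{eqvac} determines $\vartheta_M$ up to a scalar, and likewise for any other Lagrangian. We may assume that $\vartheta_M=1$.

For a symmetric matrix $t=(t_{ij})$ let $\fl_t$ be the Lagrangian spanned by the vectors $\xi_i-\sum_j t_{ij}\zeta_j$. Put $E(a)=\sum_{n=0}^{p-1}a^n/n!$ and
\begin{equation}\label{eqgauss}
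\vartheta_t=\prod_{i}E(t_{ii}u_i^2/2)\prod_{i<j}E(t_{ij}u_iu_j).
\end{equation}
Using $u_j^p=0$, one finds $\partial\vartheta_t/\partial u_i=(\sum_j t_{ij}u_j)\vartheta_t$. Hence $\vartheta_t$ is the section associated with $\fl_t$.

If all $t_{ij}$ are in $c\FF_{p^2}$, then $\fl_t$ is rational. The expression \eqref{eqgauss} has degree less than $p$ in each $t_{ij}$. By interpolation, the span of the $\vartheta_t$ for these $t$ contains the coefficient of every monomial in the $t_{ij}$. Every non-zero monomial of even degree in the $u_i$ is a product of factors $u_i^2$ and $u_iu_j$, each occurring fewer than $p$ times. Up to a non-zero scalar, it is thus one of these coefficients. These monomials span $H^{\rm ev}$.
\end{proof}

For $s=1$, the self-dual lattices between $P^\vee$ and $P$ are parametrized by the projective line $\PP^1$ of lines in $\fk$.

\begin{prop}\label{propline}
Let $P$ be elementary of rank $1$. If more than $(3p-1)/2$ of the self-dual lattices between $P^\vee$ and $P$ are singular, then all of them are singular.
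\end{prop}
\begin{proof}
Let $G\subset K\times\PP^1$ be the subgroup scheme with Lie algebra $\cO(-1)\subset\fk\otimes\cO$, and let $q:B\times\PP^1\rightarrow \mathscr X'$ be the quotient by $G$. The map $\xi\mapsto\nabla_\xi$ restricts to a homomorphism of $p$-Lie algebras on $\cO(-1)$. As $G$ has height one, it defines a lift of $G$ to the theta group. Thus the pullback of $L_P$ to $B\times\PP^1$ descends to a line bundle $\mathscr L$ on $\mathscr X'$, whose fibers are the $L_M$.

Let $\pi:\mathscr X'\rightarrow\PP^1$ be the projection and put $d=(p-1)/2$. Then $\pi_*\mathscr L$ is the line subbundle of $H\otimes\cO$ with fibers $k\vartheta_M$. Over the affine line it is generated by
$$\vartheta_t=\sum_{n=0}^{d}\frac{t^nu_1^{2n}}{2^nn!},$$
a nowhere vanishing polynomial of degree $d$ in $t$. Hence $\pi_*\mathscr L\cong\cO(-d)$, and the relative theta divisor is defined by a section $\vartheta$ of $\mathscr L\otimes\pi^*\cO(d)$.

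The point $x_P$ defines a section of $\pi$ along which $\mathscr L$ is trivial. The restriction of $\vartheta$ to it is a section of $\cO(d)$. It has more than $d$ zeros, so it vanishes. Therefore the first derivative of $\vartheta$ is a well-defined element
$$\vartheta'\in H^0(\PP^1,\Omega\otimes\cO(d)),$$
where $\Omega$ is the conormal bundle of the zero section of $\mathscr X'$. The singular lattices correspond to the zeros of $\vartheta'$.

We recall the computation of $\Omega$, compare \cite{MB}. Let $I$ and $J$ be the ideals of the zero section and of $G$ in $B\times\PP^1$. Since $q$ is flat with kernel $G$, we have $\Omega=J/IJ$. Locally there are generators $y_1,\dotsc,y_g$ of $I$ such that $J=(y_1^p,y_2,\dotsc,y_g)$. Thus the kernel of $J/IJ\rightarrow I/I^2$ is the line subbundle generated by $y_1^p$. The map $y\mapsto y^p$ identifies it with the Frobenius pullback of $I/(I^2+J)=\cO(1)$. We obtain an exact sequence
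$$0\rightarrow \cO(p)\rightarrow\Omega\rightarrow \cO^{g}.$$

If the image of $\vartheta'$ in $\cO(d)^g$ is non-zero, then $\vartheta'$ has at most $d$ zeros. Otherwise $\vartheta'$ is a section of the subbundle $\cO(p+d)$. In both cases, a non-zero $\vartheta'$ has at most $p+d=(3p-1)/2$ zeros. Hence $\vartheta'=0$.
\end{proof}

\section{Superspecial lattices associated with a component}\label{seclattices}

In this section we determine a large set of superspecial lattices which are singular as soon as all rigid lattices are singular.

Let $N^\tau$ be the $\mathbb Q_{p^2}$-vector space of $\tau$-invariants in $N$. On it we have $V=F$ and $F^2=p$. Thus $N^\tau$ is a $g$-dimensional vector space over the quaternion division algebra $D=\mathbb Q_{p^2}[F]$, whose maximal order is $\cO_D=\mathbb Z_{p^2}[F]$. Superspecial Dieudonn\'e lattices in $N$ correspond to $\cO_D$-lattices in $N^\tau$, and we use the same notation for both. For $1\leq i\leq g$ let $i'=g+1-i$.

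\begin{defn}\label{defadapted}
An $\cO_D$-basis $X_1,\dotsc,X_g$ of $\Lambda$ is \emph{adapted} if $DX_i$ is orthogonal to $DX_j$ whenever $j\neq i'$, and if for all $i\leq r$ and all $n\in\mathbb Z$
\begin{equation}\label{eqadapted}
\langle X_i,F^nX_{i'}\rangle=\begin{cases}p^{(n-g)/2}&\text{if }n\equiv g\pmod 2,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{defn}

This normalization agrees with the one in \cite[Section 3]{Viehmann}. Let $X$ be an adapted basis, and let $\mu\in\mathbb Z^g$ satisfy $\mu_i+\mu_{i'}=g-1$ for all $i$. Then
$$M(X,\mu)=\bigoplus_{i=1}^g\cO_DF^{\mu_i}X_i$$
is a self-dual superspecial lattice. It is admissible if all $\mu_i$ are non-negative.

\begin{lemma}\label{lemcartan}
Every self-dual superspecial lattice $M\subset N$ is of the form $M(X,\mu)$ for an adapted basis $X$ and some $\mu$ with $\mu_1\leq\dotsm\leq\mu_g$.
\end{lemma}
\begin{proof}
The pairing on $N^\tau$ comes from a quaternion hermitian form with the same notions of duality for $\cO_D$-lattices and of orthogonality for $D$-subspaces. Such a form has Witt index $r$. The chains $(F^n\Lambda)_n$ and $(F^nM)_n$ are stable under duality, so they define points of the building of its unitary group. Any two points lie in a common apartment. In terms of lattices, this means that there is a Witt decomposition which splits both chains, see \cite{BT} or \cite{AN}. That is, $N^\tau$ is a direct sum of $D$-lines $N_1,\dotsc,N_g$, with $N_i$ orthogonal to $N_j$ for $j\neq i'$, such that $\Lambda$ and $M$ are the direct sums of their intersections with the $N_i$.

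Write $M\cap N_i=F^{\mu_i}(\Lambda\cap N_i)$. Then $\mu_i+\mu_{i'}=g-1$, because $M=M^\vee$ and $\Lambda^\vee=F^{g-1}\Lambda$. After permuting the pairs $\{i,i'\}$ and exchanging indices within pairs, we may assume that the $\mu_i$ are non-decreasing.

For $i\leq g-r$ choose a generator $X_i$ of $\Lambda\cap N_i$. For $i\leq r$ the pairing between $N_i$ and $N_{i'}$ is perfect, so there is a unique $X_{i'}\in N_{i'}$ satisfying \eqref{eqadapted}. By \eqref{eqadj}, the lattice $\cO_DF^{g-1}X_{i'}$ is dual to $\cO_DX_i$. Hence $X_{i'}$ generates $\Lambda\cap N_{i'}$.
\end{proof}

\begin{lemma}\label{lemrigid}
Let $\rho=(0,1,\dotsc,g-1)$. For every adapted basis $X$, the lattice $M=M(X,\rho)$ is rigid.
\end{lemma}
\begin{proof}
We have $M^{(i)}=\bigoplus_j\cO_DF^{\min\{j-1,\,g-1-i\}}X_j$. Passing from $M^{(i)}$ to $M^{(i-1)}$ raises the last $i$ exponents by one and leaves the others unchanged. This is the first condition in Definition \ref{defsing}(2). Since $M^{(i)}$ is superspecial, we also have
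$$F^{i-j}V^jM^{(i)}=F^iM+F^{g-1}\Lambda\subseteq M\cap F^i\Lambda=(M^{(i)})^\vee,$$
which is the second condition.
\end{proof}

In the next proof we vary a single coordinate and compare the number of its values with the degree of an equation. An argument of this type is applied to automorphisms in \cite[Section 4.2]{Viehmann}.

\begin{prop}\label{propinward}
Assume that all rigid lattices are singular. Then $M(X,\mu)$ is singular for every adapted basis $X$ and every $\mu$ with
\begin{equation}\label{eqrange}
i-1\leq\mu_i\leq \tfrac{g-1}{2}\quad\text{for }i=1,\dotsc,r.
\end{equation}
\end{prop}
\begin{proof}
We use induction on $\mu_1+\dotsm+\mu_r$, for all $X$ simultaneously. For $\mu=\rho$ we apply Lemma \ref{lemrigid}. Otherwise choose $i\leq r$ with $\mu_i>i-1$. Let $\nu$ be obtained from $\mu$ by lowering $\mu_i$ and raising $\mu_{i'}$ by one. It again satisfies \eqref{eqrange}.

The lattice $P=M(X,\mu)+M(X,\nu)$ is elementary of rank $1$. The quotient $P/P^\vee$ has the basis
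$$v=F^{\mu_i-1}X_i,\qquad w=F^{\mu_{i'}}X_{i'},$$
and $M(X,\mu)$ corresponds to the line spanned by $w$.

Let $e=\mu_{i'}-\mu_i+1=g-2\mu_i\geq 1$. For $t\in\mathbb Z_{p^2}$ let $X(t)$ be the basis of $\Lambda$ obtained from $X$ by replacing $X_i$ by
$$X_i(t)=X_i+tF^eX_{i'}.$$
We claim that $X(t)$ is adapted. The line $DX_{i'}$ is orthogonal to all $DX_j$ with $j\neq i$, so we only have to check that $DX_i(t)$ is isotropic. By \eqref{eqadj},
$$\langle X_i(t),FX_i(t)\rangle=t^\sigma\langle X_i,F^{e+1}X_{i'}\rangle-t\langle X_i,F^{e+1}X_{i'}\rangle^\sigma.$$
This vanishes by \eqref{eqadapted}, since $e+1\not\equiv g\pmod 2$.

By induction, all lattices $M(X(t),\nu)$ are singular. They lie between $P^\vee$ and $P$, and correspond to the lines spanned by $v+\sigma^{\mu_i-1}(t)w$. These are $p^2$ different lines, and $p^2>(3p-1)/2$. By Proposition \ref{propline}, $M(X,\mu)$ is singular.
\end{proof}

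\begin{ex}
Let $g=5$. Starting from $(\mu_1,\mu_2)=(0,1)$, the induction reaches the pairs $(0,2)$, $(1,1)$, $(1,2)$ and $(2,2)$. The last pair corresponds to the lattice $F^2\Lambda$. The last three pairs together account for all self-dual superspecial lattices contained in $F\Lambda$.
\end{ex}

We only need the lattices in Proposition \ref{propinward} for which all $\mu_i$ are close to $(g-1)/2$. If $g$ is odd, let $M_0=F^r\Lambda$. If $g$ is even, choose a self-dual superspecial lattice $M_0$ with $F^r\Lambda\subset M_0\subset F^{r-1}\Lambda$. Since $g\geq 3$, we have $F^{-1}M_0\subseteq\Lambda$ in both cases. Let
$$T=F^{-1}M_0/M_0,$$
a $g$-dimensional $k$-vector space with an $\FF_{p^2}$-structure defined by $\tau$. By \eqref{eqadj}, the formula
$$h(u,v)=p\langle u,Fv\rangle \bmod p$$
defines a non-degenerate skew-hermitian form on its rational points. For a rational subspace $U\subseteq T$ we write $U^\perp$ for the orthogonal complement with respect to $h$, and $P_U$ for the preimage of $U$ in $F^{-1}M_0$.

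The subspace $U$ is totally isotropic if and only if $FP_U\subseteq P_U^\vee$. In this case $P_U$ is elementary of rank $\dim U$. For even $g$, an example is the $r$-dimensional subspace $U_0=F^{r-1}\Lambda/M_0$.

\begin{defn}\label{defgood}
A rational totally isotropic subspace $U\neq 0$ of $T$ is \emph{good} if $\dim U\leq (g-1)/2$, or if $g$ is even and $U\cap U_0\neq 0$.
\end{defn}

\begin{cor}\label{corgood}
Assume that all rigid lattices are singular, and let $U$ be good. Then every self-dual superspecial lattice $M\subset P_U$ is singular.
\end{cor}
\begin{proof}
Write $M=M(X,\mu)$ as in Lemma \ref{lemcartan}. The upper bound in \eqref{eqrange} holds because $\mu_i\leq\mu_{i'}$ for $i\leq r$. It remains to check the lower bound.

If $g$ is odd, then $M\subseteq F^{-1}M_0=F^{r-1}\Lambda$, so all $\mu_i$ are at least $r-1$.

If $g$ is even, then $M\subseteq F^{r-2}\Lambda$, so all $\mu_i$ are at least $r-2$. The number of indices with $\mu_i=r-2$ is the length of $(M+F^{r-1}\Lambda)/F^{r-1}\Lambda$. It is at most $\dim (U+U_0)/U_0\leq r-1$. Hence $\mu_r\geq r-1$.
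\end{proof}

\section{Proof of Theorem \ref{thmlattice}}\label{secproof}

We assume that all rigid lattices are singular, and derive a contradiction from the local equation of the theta divisor of $A=Y_{M_0}$.

Let $\fm$ be the maximal ideal of the local ring of $A$ at $x_{M_0}$. Let $\fm^{[p]}$ be the ideal generated by the $p$-th powers of the elements of $\fm$, and let $R$ be the quotient of the local ring by $\fm^{[p]}$. Then $R$ is the coordinate ring of the translate of $A[F]\cong\alpha_p^g$ by $x_{M_0}$. Additive coordinates on $\alpha_p^g$ give an isomorphism
$$R\cong k[y_1,\dotsc,y_g]/(y_1^p,\dotsc,y_g^p)$$
under which the invariant vector fields of $A$ act as the derivations with constant coefficients. We write $R_m$ for the homogeneous part of degree $m$.

Let $\theta$ be a local equation of $\Theta_{M_0}$ at $x_{M_0}$. We use the following theorem of Hacon \cite[Thm.~1.1]{Hacon}. If $\Theta$ is a theta divisor on a principally polarized abelian variety $A'$ over an algebraically closed field of characteristic $p$, then $(A',c\Theta)$ is strongly $F$-regular for all rational $c$ with $0<c<1$.

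\begin{lemma}\label{lemhacon}
The image of $\theta^{p-1}$ in $R$ is non-zero.
\end{lemma}
\begin{proof}
Otherwise $\theta^{p^e-p^{e-1}}\in\fm^{[p^e]}$ for all $e\geq 1$. Choose a rational $c$ with $1-1/p<c<1$. Strong $F$-regularity implies that $\theta^{\lceil c(p^e-1)\rceil}\notin\fm^{[p^e]}$ for arbitrarily large $e$. For large $e$ this exponent exceeds $p^e-p^{e-1}$, a contradiction.
\end{proof}

Let $f\in R_m$ be the non-zero homogeneous part of lowest degree of the image of $\theta$. Since $R$ vanishes in degrees greater than $(p-1)g$, the lemma implies that
\begin{equation}\label{eqmg}
m\leq g.
\end{equation}

The cotangent space of $A$ is $M_0/FM_0$, and $p\langle\cdot,\cdot\rangle$ identifies its dual with $T$. Thus we identify $T$ with $\Lie A$. Depending on the normalization of Dieudonn\'e theory, this identification involves a Frobenius twist, which does not affect any of the following arguments.

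For a vector space $T'$ let $\oS(T')$ be the quotient of $\Sym(T')$ by the ideal generated by the $p$-th powers of the elements of $T'$. Differentiation defines a pairing
$$\oS^m(T)\times R_m\rightarrow k.$$
It is perfect, because all exponents in the monomial bases are less than $p$.

\begin{claim}\label{keyclaim}
Let $U$ be good. If $m$ is even, then $\partial_1\dotsm \partial_mf=0$ for all $\partial_1,\dotsc,\partial_m\in U$. If $m$ is odd, then $\partial_1\dotsm\partial_mf=0$ for all $\partial_1\in U^\perp$ and all $\partial_2,\dotsc,\partial_m\in U$.
\end{claim}
\begin{proof}
We use the notation of Section \ref{sectheta} for $P=P_U$ and $M=M_0$. Let $q:B\rightarrow A$ be the corresponding isogeny.

By Corollary \ref{corgood}, the section $\vartheta_{M'}$ vanishes to order at least two at $x_P$ for every superspecial self-dual $M'$ between $P^\vee$ and $P$. By Lemma \ref{lemspan}, the same holds for every element of $H^{\rm ev}$.

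Next we compute the differential $dq$. The map on cotangent spaces is $M_0/FM_0\rightarrow P/FP$. Its kernel is $FP/FM_0$, whose annihilator in $T$ is $U^\perp$. Hence $dq(\Lie B)=U^\perp$. The subgroup $q(K)\cong\alpha_p^s$ of $A$ has Dieudonn\'e module $M_0/P^\vee$, and $K\rightarrow q(K)$ is split. Thus $dq(\fk)$ is the annihilator of $P^\vee/FM_0$, which is $U$.

Choose invariant vector fields $\xi_i$ on $B$ with $dq(\xi_i)=\partial_i$. We take them in $\fk$, except for $\xi_1$ if $m$ is odd. Put $\nabla_i=\nabla_{\xi_i}$, except that for odd $m$ we let $\nabla_1$ be any first order operator on $L_P$ near $x_P$ with symbol $\xi_1$. If $m$ is even, then $\nabla_1\dotsm\nabla_m\vartheta_{M_0}\in H^{\rm ev}$. If $m$ is odd, then $\nabla_2\dotsm\nabla_m\vartheta_{M_0}\in H^{\rm ev}$. In both cases we obtain
\begin{equation}\label{eqvanish}
(\nabla_1\dotsm\nabla_m\vartheta_{M_0})(x_P)=0.
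\end{equation}

Trivialize $L_P$ near $x_P$ in such a way that $\vartheta_{M_0}=q^*\theta$. Then $\nabla_i$ is the sum of $\xi_i$ and a function. Since $\xi_i\circ q^*=q^*\circ\partial_i$, the left hand side of \eqref{eqvanish} is the sum of $(\partial_1\dotsm\partial_m\theta)(x_{M_0})$ and a linear combination of the analogous expressions with fewer than $m$ derivations. All of these only depend on the image of $\theta$ in $R$. Those with fewer than $m$ derivations vanish by the definition of $m$, and the remaining one equals $\partial_1\dotsm\partial_mf$.
\end{proof}

We will use some facts from modular representation theory. Let $\dim T'\geq 2$ and $0\leq n\leq (p-1)\dim T'$. Then $\oS^n(T')$ is an irreducible representation of $\GL(T')$. Indeed, its weight spaces are the lines spanned by the monomials, and any two of these are connected by a sequence of root operators. Its highest weight has the form $(p-1,\dotsc,p-1,b,0,\dotsc,0)$ with $0\leq b\leq p-1$, so it is $p$-restricted.

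By Steinberg's restriction and tensor product theorems \cite{Steinberg}, irreducible representations $Z,Z'$ of $\SL_l$ with $p$-restricted highest weights have the following two properties.
\begin{itemize}
\item[(S1)] $Z$ remains irreducible for the special unitary group $\SU_l(\FF_p)\subset \SL_l(\FF_{p^2})$.
\item[(S2)] The tensor product of $Z$ with the Frobenius twist of $Z'$ is irreducible for $\SL_l(\FF_{p^2})$.
\end{itemize}

\subsection{The case that $g$ is odd or $p\geq 5$}\label{secfirst}

Let $s=\lfloor (g-1)/2\rfloor\geq 1$. We first show, for all $g\geq 3$ and all odd $p$, that
\begin{equation}\label{eqlower}
m\geq (p-1)s+2.
\end{equation}
Assume that $m\leq (p-1)s+1$. All rational totally isotropic subspaces $U$ of dimension $s$ are good. Let $Z\subseteq\oS^m(T)$ be the span of the products $\partial_1\dotsm\partial_m$ in Claim \ref{keyclaim} for all of these $U$. It is stable under the special unitary group of $h$.

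We check that $Z\neq 0$. If $m$ is even, then $m\leq (p-1)s$, and $Z$ contains the non-zero space $\oS^m(U)$. If $m$ is odd, then $\oS^{m-1}(U)\neq 0$. Since $2s<g$, there is a $\partial_1\in U^\perp\setminus U$, and $Z$ contains the non-zero space $\partial_1\oS^{m-1}(U)$.

By (S1) we obtain $Z=\oS^m(T)$. Then Claim \ref{keyclaim} implies that $f=0$, which is impossible. This proves \eqref{eqlower}.

If $g$ is odd, then $(p-1)s+2\geq g+1$. If $g$ is even and $p\geq 5$, then $(p-1)s+2\geq 2g-2>g$. In both cases \eqref{eqlower} contradicts \eqref{eqmg}.

\subsection{The case that $g$ is even and $p=3$}

Here $g=2r$ with $r\geq 2$, and \eqref{eqmg} and \eqref{eqlower} give $m=2r$. Since $R$ vanishes in degrees greater than $4r$, the image of $\theta^2$ in $R$ is $f^2$. By Lemma \ref{lemhacon}, it suffices to show that $f^2=0$.

Choose a rational totally isotropic complement $U_\infty$ of $U_0$. Choose rational bases $a_1,\dotsc,a_r$ of $U_0$ and $b_1,\dotsc,b_r$ of $U_\infty$ with $h(a_i,b_j)=\delta_{ij}$. Let $Z\subseteq \oS^{2r}(T)$ be the sum of the $\oS^{2r}(U)$ for all good $U$ of dimension $r$. By Claim \ref{keyclaim}, it annihilates $f$.

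For $c_1,\dotsc,c_{r-1}\in\FF_3$, the span of $a_r$ and of the vectors $a_i+c_ib_i$ with $i<r$ is totally isotropic, because $h$ is skew-hermitian. It meets $U_0$ non-trivially, so it is good. Hence
$$a_r^2\prod_{i=1}^{r-1}(a_i+c_ib_i)^2\in Z.$$
This expression has degree two in each $c_i$, and $c_i$ takes three values. By interpolation, $Z$ contains the monomials
$$a_r^2\prod_{i=1}^{r-1}a_i^{2-d_i}b_i^{d_i}\qquad\text{for all }d_i\in\{0,1,2\}.$$
In particular, for each $d$ with $0\leq d\leq 2r-2$, the space $Z$ contains a non-zero element of the summand
\begin{equation}\label{eqsummand}
\oS^{2r-d}(U_0)\otimes\oS^d(U_\infty)\subset\oS^{2r}(T).
\end{equation}

The stabilizer of $U_0$ and $U_\infty$ in the unitary group of $h$ permutes the good subspaces, so it preserves $Z$. It contains $\SL_r(\FF_9)$, acting on $U_0$ by the standard representation and on $U_\infty$ by the Frobenius twist of its dual. By (S2), the summands \eqref{eqsummand} are irreducible for this group. Thus they are contained in $Z$ for all $d\leq 2r-2$.

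Write $f$ in the coordinates $y_1,\dotsc,y_r,z_1,\dotsc,z_r$ dual to $a_1,\dotsc,a_r,b_1,\dotsc,b_r$. We have shown that every monomial of $f$ has degree at least $2r-1$ in the $z_i$. Hence every monomial of $f^2$ has degree at least $4r-2>2r$ in the $z_i$. Since $z_i^3=0$ for all $i$, we conclude that $f^2=0$. This completes the proof of Theorem \ref{thmlattice}, and with it the proof of Theorem \ref{thmmain}.\qed

\section{Points of order two}\label{sectwo}

We conclude with the consequences of Theorem \ref{thmmain} for the classical theta constants. In characteristic different from $2$, the parity of the multiplicity of a symmetric theta divisor at a $2$-torsion point is locally constant in families. Exactly $2^{g-1}(2^g-1)$ of the $2$-torsion points are odd, compare \cite[\S 2]{MumfordEq}.

\begin{cor}\label{cortwo}
Let $p$ be odd, let $g\geq 2$, and let $\mathscr C$ be an irreducible component of $\mathscr S_g$.
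\begin{enumerate}
\item The intersection $\mathscr C\cap\theta_{\rm null}$ is non-empty and of pure dimension $\lfloor g^2/4\rfloor-1$.
\item On a dense open subset of $\mathscr C$, every symmetric theta divisor contains exactly $2^{g-1}(2^g-1)$ points of $A[2]$ and is smooth at all of them.
\end{enumerate}
\end{cor}
\begin{proof}
Pass to a finite cover of $\mathscr A_g$ over which the universal abelian scheme, a symmetric theta divisor $\Theta$ and all $2$-torsion sections are defined. Let $\mathscr C'$ be an irreducible component of the preimage of $\mathscr C$ which dominates $\mathscr C$. It is a complete variety of dimension $\lfloor g^2/4\rfloor>0$.

The preimage of $\theta_{\rm null}$ is the union, over the even $2$-torsion sections $\varepsilon$, of the zero loci of the canonical sections of $\varepsilon^*\cO(\Theta)$. By \cite[Ch.~I, Thm.~5.1]{FC}, a positive power of $\varepsilon^*\cO(\Theta)$ is a positive power of the determinant of the Hodge bundle. Thus this line bundle is ample. By Theorem \ref{thmmain}, none of the sections vanishes identically on $\mathscr C'$. Hence each of them cuts out a non-empty subset of pure codimension one, which proves (1).

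Being singular along one of the finitely many $2$-torsion sections is a closed condition. By Theorem \ref{thmmain} it fails at the generic point of $\mathscr C$. Wherever it fails, the even points have multiplicity $0$ and the odd points have multiplicity $1$. This proves (2).
\end{proof}

\begin{rem}
We do not prove that the generic theta divisor on each component is smooth. A singular point of infinite order would move in $Y$, whereas the degree bound in Proposition \ref{propline} requires a constant point $x$. Our arguments also do not cover $p=2$, since they use that $p$ is odd both for the symmetric theta divisors in Section \ref{secred} and for the operators $\nabla_\xi$ in Section \ref{sectheta}.
\end{rem}

\end{document}
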